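\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\pv}{\mathrm{p.v.}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\hat}{\widehat}

\begin{document}
\title{Inference for Rank-Rank Regressions\\ With Nonclassical Measurement Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
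\maketitle

\begin{abstract}
Rank-rank regressions are meant to describe the transmission of permanent income, but they are run on noisy annual records. We construct confidence intervals of length $O_P(n^{-1/2})$ for the slope in the latent ranks when both incomes are measured three times with unknown, nonclassical errors. The errors may be normal, skewed, mean-reverting, heteroskedastic, or recorded on an unknown scale. The main requirement is that the latent distribution be smooth relative to the errors. This requirement is sharp in the normal benchmark. If the latent correlation is $r$, our interval is valid when the reliability of a measurement exceeds $2/(4-r^2)$. Below this value, no locally valid interval has length of order $n^{-1/2}$.
\end{abstract}

\section{Introduction}

Since \cite{CHKS}, the slope in a regression of a child's income rank on the parent's income rank has been a leading measure of intergenerational mobility. \cite{CW} show that the usual standard errors for this slope are inconsistent, and they derive correct ones. Their theory takes the incomes as observed. The economic question, however, concerns permanent incomes, of which the data contain a few noisy measurements \citep{Solon}. The errors in these measurements are mean-reverting and vary over the life cycle \citep{BK,HaiderSolon}, and they bias the rank-rank slope \citep{NS}. An interval with the correct standard error is then centered at the wrong number.

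This paper develops inference for the regression in the \emph{latent} ranks. We observe three measurements of the pair of incomes. One is unbiased on some increasing scale. The other two are independent given the latent incomes, and their conditional distributions are unknown and need not have an additive structure. No parametric model is imposed on the errors, the latent marginals, or the latent copula. Our main result, Theorem~\ref{thm:main}, gives a $\sqrt n$-consistent estimator of the latent slope and an asymptotically standard normal $t$-statistic. Covariates are allowed.

Three steps lead to this result. First, we show that unbiased estimators of the functions $e^{\ii\tau'\theta}$ of the latent incomes $\theta$ solve a moment equation that is linear and involves only observed variables. It replaces the eigendecomposition by which this type of model is usually identified. Second, we prove a stability bound for the equation. It implies that a ridge regression estimates the latent characteristic function at rate $n^{-1/2}$ at every frequency, with explicit dependence on the frequency. Third, although a rank is a discontinuous function of two incomes, the influence function of the slope is smooth when the latent distribution is. The errors at different frequencies can therefore be summed.

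Some smoothness is indispensable, and Theorem~\ref{thm:sharp} finds the exact amount in the normal benchmark. Let $r$ be the latent correlation. If the share of a measurement's variance that is due to permanent income exceeds $2/(4-r^2)$, our interval is valid and has length of order $n^{-1/2}$. If the share is smaller, no method achieves this. For moderate $r$, the threshold is slightly above one half.

The closest work on ranks is \cite{KNS}, who correct rank correlations using a small-error-variance approximation, and \cite{CLMT}, who assume classical errors and linear quantile models and estimate a parametric copula. \cite{PC} treats the intergenerational elasticity as a missing-data problem. For classical errors with repeated measurements, see \cite{Kotlarski}, \cite{LV}, and \cite{Schennach}. The three-measurement model with nonclassical errors is due to \cite{HS}, whose asymptotic theory concerns a parametric component and rests on high-level conditions. Recent work on estimating functionals from several proxies includes \cite{ZT}, \cite{ES}, and \cite{GGSO}. To our knowledge, no earlier result gives $\sqrt n$ inference on a latent rank-rank slope under unknown nonclassical errors, or the threshold in Theorem~\ref{thm:sharp}.

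Several of our tools are borrowed. Unbiased estimators of functions of a latent variable appear in deconvolution \citep{SC} and, as bridge functions, in proximal inference \citep{MGT}. The use of a dual equation for functionals of ill-posed problems follows \cite{ST} and \cite{BKMNSU}, and the sample splitting follows \cite{DML}. \cite{Butucea} obtains parametric rates for quadratic functionals when the error distribution is known. Our impossibility proof uses the differentiability criterion of \cite{vdV}, which \cite{Escanciano} applies to models with unobserved heterogeneity.

\section{Motivation}

\subsection{Latent Rank-Rank Regressions}

Let $\theta=(\xi,\eta)'$ contain the parent's and the child's permanent incomes, with continuous marginal distribution functions $F_\xi$ and $F_\eta$. The latent ranks are $R_\xi:=F_\xi(\xi)$ and $R_\eta:=F_\eta(\eta)$. Let $W\in\R^p$ be observed covariates whose first component is one. The parameter of interest is $\rho$ in
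\begin{equation}\label{eq:model}
R_\eta=\rho R_\xi+W'\beta+\varepsilon,\qquad E[\varepsilon R_\xi]=0,\quad E[\varepsilon W]=0.
\end{equation}
Put $Q:=E[WW']$ and $m:=(m_0,m_\xi',m_\eta')'$, where
$$
m_0:=E[(R_\xi-\tfrac12)(R_\eta-\tfrac12)],\qquad m_\xi:=E[W(R_\xi-\tfrac12)],\qquad m_\eta:=E[W(R_\eta-\tfrac12)].
$$
Partialling out $W$ gives
$$
\rho=G(m,Q):=\frac{m_0-m_\xi'Q^{-1}m_\eta}{1/12-m_\xi'Q^{-1}m_\xi}.
$$
We observe $O:=(Z_0,Z_1,Z_2,W)$, where $Z_0=(Z_{01},Z_{02})'\in\R^2$, $Z_1$, and $Z_2$ are measurements of $\theta$. For instance, each could consist of the two generations' log incomes at one age. The variables $Z_1$ and $Z_2$ may take values in any measurable spaces.

\subsection{Inconsistency of Regressions on Observed Ranks}

The \emph{normal benchmark} is the distribution with $W=1$ and
\begin{equation}\label{eq:bench}
\theta\sim N\left(0,\begin{pmatrix}1&r\\ r&1\end{pmatrix}\right),\qquad Z_j=\theta+\sigma\varepsilon_j,\quad j=0,1,2,
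\end{equation}
where $|r|<1$, $\sigma>0$, and the $\varepsilon_j\sim N(0,I_2)$ are independent of each other and of $\theta$. The reliability of a measurement is $1/(1+\sigma^2)$.

A normal pair with correlation $c$ has rank correlation $(6/\pi)\arcsin(c/2)$. With $r=\sigma^2=1/2$, the latent slope is thus $0.483$, while the slope in the observed ranks is $0.320$. Instrumenting the parent's observed rank by its rank in another measurement gives $0.493$. This is closer, but still inconsistent. Ranks are nonlinear in incomes and have a fixed variance, so even classical errors in incomes are nonclassical in ranks.

\subsection{A Linear Equation for the Latent Distribution}

To see the main idea, take one latent variable $\xi$, and suppose that $h_s(Z_1)$ is an unbiased estimator of $e^{\ii s\xi}$ for each $s\in\R$. If $Z_0$ is unbiased for $\xi$ and the measurements are independent given $\xi$, then both $\partial_sh_s(Z_1)$ and $\ii Z_0h_s(Z_1)$ are unbiased for $\ii\xi e^{\ii s\xi}$. Therefore,
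\begin{equation}\label{eq:heur}
E[\partial_sh_s(Z_1)-\ii Z_0h_s(Z_1)\mid Z_2]=0,\qquad h_0=1.
\end{equation}
This is a linear instrumental variables problem for $h$, and $E[h_s(Z_1)]$ is the characteristic function of $\xi$. With classical errors, $h_s(z)$ is a multiple of $e^{\ii sz}$, and the unconditional version of \eqref{eq:heur} is Kotlarski's identity. In general, \eqref{eq:heur} is ill-posed and may have many solutions. We show that all of them give the same characteristic function, and that approximate solutions give it approximately.

\section{A General Asymptotic Theory}

\subsection{Assumptions}

The researcher makes two choices. The first is a pair of separable complex reproducing kernel Hilbert spaces $\cH_1,\cH_2$ of functions of $Z_1,Z_2$. They have real measurable kernels $k_1,k_2$ and contain the constants. The second is a continuous nondecreasing weight $w\colon[0,\infty)\to[1,\infty)$. Section~\ref{sec:examples} gives concrete choices.

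Write $\tau=(s,t)'\in\R^2$. For a Hilbert space $\cH$, let $\cF^k(\cH)$ be the weighted Sobolev space of maps $\tau\mapsto u_\tau\in\cH$ with
$$
\|u\|^2:=\sum_{|\alpha|\le k}\int_{\R^2}\frac{\|\partial^\alpha u_\tau\|_\cH^2}{w(|s|)^2w(|t|)^2}\,d\tau<\infty.
$$
Derivatives are taken in $\tau$, and inner products are linear in their first argument. Elements of $\cF^2$ are continuous, and elements of $\cF^3$ are continuously differentiable. We write $u_\tau$ and $u(\tau)$ interchangeably, and $K$ denotes finite constants that do not depend on $n$.

\begin{assumption}\label{as:iid}
$\{(\theta_i,O_i)\}_{i=1}^n$ are i.i.d.\ copies of $(\theta,O)$. The functions $F_\xi$ and $F_\eta$ are continuous, and the second moment matrix of $(R_\xi,W')'$ is nonsingular.
\end{assumption}

\begin{assumption}\label{as:struct}
$Z_1$, $Z_2$, and $W$ are mutually independent given $\theta$, and $E[Z_0\mid\theta,W,Z_1,Z_2]=\theta$.
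\end{assumption}

\begin{assumption}\label{as:inv}
There are $h\in\cF^3(\cH_1)$ with $h_0=1$ and $g\in\cF^3(\cH_2)$ such that, for every $\tau$,
$$
E[h_\tau(Z_1)\mid\theta]=E[g_\tau(Z_2)\mid\theta]=e^{\ii\tau'\theta}\quad\text{a.s.}
$$
\end{assumption}

\begin{assumption}\label{as:mom}
$E|W|^4<\infty$ and $E[b(O)^2]<\infty$, where
$$b(O):=(1+|Z_0|)\,|W|\sqrt{k_1(Z_1,Z_1)k_2(Z_2,Z_2)}.$$
\end{assumption}

The mean restriction in Assumption~\ref{as:struct} fixes the scale of $\theta$. If each component of $Z_0$ instead has a conditional mean that is an unknown strictly increasing function of the corresponding income, we take these means as $\theta$. This leaves $\rho$ unchanged, and the other assumptions then refer to the new scale.

Assumption~\ref{as:inv} is a quantitative form of the usual injectivity condition. It says that the measurements retain information about each frequency, and $w$ bounds the cost of recovering it. The functions $h$ and $g$ are unknown and need not be unique.

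To state the last assumption, let $\varphi(\tau):=E[We^{\ii\tau'\theta}]$ and
$$
\Lambda(x):=(1+|x|)\max_{0\le\lambda\le1}w(\lambda|x|+1)\,w((1-\lambda)|x|+1).
$$
For a map $u$ on $\R^2$ with values in a normed space, define
$$
[u](\tau):=\|u_\tau\|+\sup_{0<|\tilde\tau-\tau|\le1}\frac{\|u_{\tilde\tau}-u_\tau\|}{|\tilde\tau-\tau|^{1/2}},\qquad
\|u\|_\Lambda:=\sup_{s,t}\frac{[u](s,t)}{\Lambda(s)\Lambda(t)}.
$$

\begin{assumption}\label{as:smooth}
For all $s,t\in\R$,
$$
\Lambda(s)\,[\varphi](s,t)\,[\varphi](0,t)+\Lambda(t)\,[\varphi](s,t)\,[\varphi](s,0)\le\frac{K}{(1+|s|)(1+|t|)}.
$$
\end{assumption}

Thus $w$ must grow fast enough for the errors (Assumption~\ref{as:inv}) and slowly enough for the latent distribution (Assumption~\ref{as:smooth}). When $w$ is a polynomial, Assumption~\ref{as:smooth} asks only for polynomial decay of $\varphi$ and its gradient.

\subsection{Estimation of the Latent Distribution}

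Let $\cU:=\cF^3(\cH_1)$, $\cU_0:=\{\delta\in\cU\colon\delta_0=0\}$, and $\cV:=\cF^2(\cH_2^{2p})$. Each observation defines bounded operators $C_O\colon\cU\to\cF^2(\C^p)$ and $L_O\colon\cU\to\cV$ by
\begin{align*}
(C_Ou)_\tau&:=Wu_\tau(Z_1),\\
(L_Ou)_\tau^{jl}&:=\{\partial_ju_\tau(Z_1)-\ii Z_{0j}u_\tau(Z_1)\}\,W_l\,k_2(\cdot,Z_2),\qquad j=1,2,\quad l=1,\dots,p.
\end{align*}
Let $C:=E[C_O]$ and $L:=E[L_O]$. The equation $Lu=0$ is the analog of \eqref{eq:heur}.

\begin{lemma}\label{lem:key}
Suppose that Assumptions~\ref{as:struct}--\ref{as:mom} hold.
\begin{enumerate}
\item[(i)] $E[L_Oh\mid\theta,W,Z_2]=0$ and $E[C_Oh\mid\theta,W,Z_2]=\chi$, where $\chi(\tau):=We^{\ii\tau'\theta}$. In particular, $Lh=0$ and $Ch=\varphi$.
\item[(ii)] $\|C\delta\|_\Lambda\le K\|L\delta\|$ for all $\delta\in\cU_0$.
\item[(iii)] If $\delta\in\cU_0$ and $L\delta=0$, then Assumption~\ref{as:inv} also holds with $h+\delta$ in place of $h$.
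\end{enumerate}
\end{lemma}

Part (ii) is the stability bound. It shows that $Cu=\varphi$ for every solution of $Lu=0$ with $u_0=1$. Hence the distribution of $\theta$ and the slope $\rho$ are identified.

Split the sample into parts $I_1$ and $I_2$ of sizes $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Let $\hat C$, $\hat L$, and $\hat Q$ be the averages of $C_{O_i}$, $L_{O_i}$, and $W_iW_i'$ over $I_1$. Define
\begin{equation}\label{eq:ridge}
\hat h:=\argmin_{u\in\cU,\ u_0=1}\big\{n\|\hat Lu\|^2+\|u\|^2\big\},\qquad\hat\varphi:=\hat C\hat h.
\end{equation}

To pass from $\hat\varphi$ to ranks, let $u^1$ be the first component of $u\colon\R^2\to\C^p$. For a cutoff $\Omega>0$, let $T_\Omega(u)\in\C^{1+2p}$ stack
\begin{gather*}
-\frac1{4\pi^2}\,\pv\int_{-\Omega}^{\Omega}\!\int_{-\Omega}^{\Omega}u^1(s,t)u^1(-s,0)u^1(0,-t)\frac{ds\,dt}{st},\\
\frac1{2\pi\ii}\,\pv\int_{-\Omega}^{\Omega}u(s,0)u^1(-s,0)\frac{ds}s,\qquad
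\frac1{2\pi\ii}\,\pv\int_{-\Omega}^{\Omega}u(0,t)u^1(0,-t)\frac{dt}t.
\end{gather*}
Here $\pv$ means that the integrand is first averaged over sign changes of the variables. By Fourier inversion of the sign function, $T_\Omega(\varphi)\to m$ as $\Omega\to\infty$. Let $\Omega_n$ solve
\begin{equation}\label{eq:cut}
\Omega_n\Lambda(\Omega_n)^2=\sqrt n,
\end{equation}
and put $\hat m:=\Re T_{\Omega_n}(\hat\varphi)$.

\begin{theorem}\label{thm:cf}
Under Assumptions~\ref{as:iid}--\ref{as:mom}, $E\|\hat\varphi-\varphi\|_\Lambda\le K/\sqrt n$ for all $n\ge2$, and $G(\hat m,\hat Q)\to_P\rho$.
\end{theorem}

The theorem does not use Assumption~\ref{as:smooth}. With normal errors of variance $\sigma^2$, it bounds the error at frequency $\tau$ by a multiple of $n^{-1/2}e^{\kappa|\tau|^2/2}$, for any $\kappa>\sigma^2$ and a suitable $w$. For comparison, deconvolving one measurement with a known error distribution has standard error of order $n^{-1/2}e^{\sigma^2|\tau|^2/2}$.

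\subsection{Asymptotic Normality Result}

The components of $T_\Omega$ are bilinear or trilinear, so its derivative $\dot T_\Omega(u)$ at $u$ is given by the product rule. Let $\hat c$ and $\hat\Gamma$ be the gradients of $G$ with respect to $m$ and $Q$ at $(\hat m,\hat Q)$, and put $\hat D:=\hat c'\,\dot T_{\Omega_n}(\hat\varphi)$. A second ridge regression on $I_1$ gives
\begin{equation}\label{eq:dual}
\hat v:=\argmin_{v\in\cV}\Big\{\sup_{\delta\in\cU_0,\ \|\delta\|\le1}\big|\hat D\hat C\delta-\langle\hat L\delta,v\rangle\big|^2+n^{-1/2}\|v\|^2\Big\}.
\end{equation}
Finally, define
\begin{gather*}
\hat\zeta(O):=\Re\big\{\hat D(C_O\hat h-\hat\varphi)-\langle L_O\hat h,\hat v\rangle\big\}+\tr\{\hat\Gamma'(WW'-\hat Q)\},\\
\hat\rho:=G(\hat m,\hat Q)+\frac1{n_2}\sum_{i\in I_2}\hat\zeta(O_i),
\end{gather*}
and let $\hat V$ be the sample variance of $\hat\zeta(O_i)$ over $I_2$. If $G$ is not differentiable at $(\hat m,\hat Q)$, these quantities are defined arbitrarily.

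Let $\psi(\theta,W)$ be the influence function of the infeasible OLS estimator that ranks the $\theta_i$ themselves. Its variance $V_0:=E[\psi^2]$ is the one in Theorem~1 of \cite{CW}.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:iid}--\ref{as:smooth} hold and $V_0>0$. Then $\hat V=O_P(1)$, $\hat V\ge V_0-o_P(1)$, and
$$
\frac{\sqrt{n_2}\,(\hat\rho-\rho)}{\sqrt{\hat V}}\to_DN(0,1).
$$
\end{theorem}

Appendix~\ref{app:main} contains the proof. With $z_{\alpha/2}$ the upper $\alpha/2$ quantile of $N(0,1)$, the interval
\begin{equation}\label{eq:ci}
\hat\rho\pm z_{\alpha/2}\sqrt{\hat V/n_2}
\end{equation}
has asymptotic coverage $1-\alpha$ and length $O_P(n^{-1/2})$. We do not assume a convergence rate for $\hat h$ or $\hat v$, and $\hat h$ need not converge at all. The bias is essentially the product of the residual $L\hat h$, which is $O_P(n^{-1/2})$, and the error in $\hat v$, which is $o_P(1)$.

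\begin{remark}[using the whole sample]\label{rem:cross}
Suppose in addition that $f\in\cH_1$ and $E[f(Z_1)\mid\theta]=0$ imply $f(Z_1)=0$ a.s. Then $\hat\zeta$ converges in $L^2$ to a fixed function $\zeta$. Exchanging $I_1$ and $I_2$ and averaging the two estimates gives $\rho+n^{-1}\sum_{i=1}^n\zeta(O_i)+o_P(n^{-1/2})$. See Appendix~\ref{app:add}.
\end{remark}

\begin{remark}[scope]
The weight $w$ is the researcher's choice, and we do not provide a data-driven rule for it. We claim neither efficiency nor uniformity over all distributions that satisfy the assumptions. In practice \eqref{eq:ridge} and \eqref{eq:dual} must be discretized in $\tau$, and we do not study this numerical step.
\end{remark}

\subsection{Examples}\label{sec:examples}

Let $Z_1,Z_2\in\R^2$ and $\cH_1=\cH_2=H\otimes H$, where $H$ is the space of functions on $\R$ with
$$\|f\|_H^2:=\int(|f|^2+|f'|^2)(1+x^2)^{-4}dx<\infty.$$
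Since $|f(x)|\le K(1+x^2)^2\|f\|_H$, Assumption~\ref{as:mom} holds if the observed variables have all moments. Suppose that the two components of each of $Z_1$ and $Z_2$ are independent given $\theta$, and that each depends only on its own income. Then $h$ and $g$ can be taken to be tensor products. It is thus enough to find, for a scalar measurement $X$ of $\xi$, functions $f_s\in H$ with $f_0=1$ and $E[f_s(X)\mid\xi]=e^{\ii s\xi}$, and to bound the growth in $s$ of $\sum_{j\le3}\|\partial_s^jf_s\|_H$.

\begin{example}[unknown scale]\label{ex:scale}
Let $X=J(\xi+e)$, where $J$ is an unknown increasing bijection with Lipschitz inverse, $e$ is independent of $\xi$, and $E|e|^3<\infty$. Take $f_s(x)=e^{\ii sJ^{-1}(x)}/E[e^{\ii se}]$. If $|E[e^{\ii se}]|$ is bounded below by an inverse polynomial, as for Laplace or gamma errors, the growth is polynomial. If $e\sim N(0,\sigma^2)$, it is a polynomial times $e^{\sigma^2s^2/2}$.
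\end{example}

\begin{example}[mean reversion and heteroskedasticity]\label{ex:diff}
Let $X$ be the position, at an independent standard exponential time, of a diffusion started at $\xi$. Its drift $\mu$ and volatility $a$ are unknown bounded Lipschitz functions. With $\mathcal Gf:=\mu f'+a^2f''/2$, Dynkin's formula gives $E[(f-\mathcal Gf)(X)\mid\xi]=f(\xi)$ whenever $f$, $f'$, and $f''$ are bounded and continuous. So $f_s(x)=\{1-\ii s\mu(x)+s^2a(x)^2/2\}e^{\ii sx}$ works, and the growth is polynomial.
\end{example}

\begin{example}[misreporting and false links]\label{ex:cont}
With probability $q_0$, replace the measurement in Example~\ref{ex:diff} by a draw from an unknown density $q(\cdot\mid\xi)$. Suppose that $q$ is three times continuously differentiable in $\xi$ and $\sup_\xi\int|\partial_\xi^jq(x\mid\xi)|(1+x^2)^2dx<\infty$ for $j\le3$. Then $Nf:=(I-\mathcal G)\int f(x)q(x\mid\cdot)dx$ is a bounded operator on $H$, and $N1=1$. If $q_0<1/(1+\|N\|)$, the functions $\{(1-q_0)I+q_0N\}^{-1}f_s$ work, again with polynomial growth.
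\end{example}

The single weight $w(x)=e^x$ covers all of these cases of polynomial growth. For this weight, Assumption~\ref{as:smooth} holds whenever $\theta=\theta^\circ+\theta^\bullet$ with $\theta^\bullet$ nondegenerate normal and independent of $(\theta^\circ,W)$. The component $\theta^\bullet$ may have arbitrarily small variance, and the distribution of $\theta^\circ$ is unrestricted apart from moments. So one estimator is valid for all these error processes and latent distributions, and it need not be told which one generated the data.

\section{A Sharp Threshold Under Normal Errors}

Let $P$ be the normal benchmark \eqref{eq:bench}. The researcher does not know that the errors are normal or additive, so we require validity under small perturbations of each part of the model. A \emph{path} is a family of distributions of $(\theta,O)$, indexed by small $\epsilon$, with
$$
\frac{dP_\epsilon}{dP}=\{1+\epsilon S_\theta(\theta)\}\{1+\epsilon S_1(\theta,Z_1)\}\{1+\epsilon S_2(\theta,Z_2)\}\{1+\epsilon S_0(\theta,Z_0,Z_1,Z_2)\}.
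$$
The four functions are bounded and satisfy
$$
E[S_\theta]=E[S_1\mid\theta]=E[S_2\mid\theta]=E[S_0\mid\theta,Z_1,Z_2]=0,\qquad E[Z_0S_0\mid\theta,Z_1,Z_2]=0.
$$
Each $P_\epsilon$ satisfies Assumption~\ref{as:struct}. Fix $\alpha\in(0,1/2)$. Call confidence intervals $CI_n$ \emph{locally valid} if, for every path,
$$
\liminf_{n\to\infty}P_{1/\sqrt n}\big(\rho(P_{1/\sqrt n})\in CI_n\big)\ge1-\alpha.
$$

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Suppose that $\sigma^2<\kappa<1-r^2/2$. With $w(x)=e^{\kappa x^2/2}$ and the spaces of Section~\ref{sec:examples}, the interval \eqref{eq:ci} is locally valid and has length $O_P(n^{-1/2})$.
\item[(ii)] Suppose that $\sigma^2>1-r^2/2$. Then all locally valid intervals satisfy, for every $K$,
$$\liminf_{n\to\infty}P\big(\mathrm{length}(CI_n)\ge K/\sqrt n\big)\ge1-2\alpha.$$
\end{enumerate}
\end{theorem}

In terms of reliability, the threshold is $2/(4-r^2)$. It equals $0.5$ at $r=0$ and about $0.533$ at $r=1/2$. The theorem leaves open only the boundary case. Averaging several years within each measurement raises reliability, so the threshold also indicates how many years of data $\sqrt n$ inference requires in this model.

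\section{Other Regressions Involving Ranks}

A level-rank regression of an observed outcome on $R_\xi$ is obtained by including the outcome among the components of $W$. Its coefficients are smooth functions of $(m,Q)$. So are the coefficients of a rank-level regression of $R_\eta$ on $W$, the vector $\beta$ in \eqref{eq:model}, and the fitted rank of a child whose parent has a given rank. The next result covers all of these, as well as smooth moments of the latent variables.

\begin{theorem}\label{thm:other}
Suppose that Assumptions~\ref{as:iid}--\ref{as:mom} hold. The conclusions of Theorem~\ref{thm:main} hold for each of the following parameters, provided that its infeasible sample analog has asymptotic variance $V_0>0$.
\begin{enumerate}
\item[(i)] $G(m,Q)$, for any real function $G$ that is continuously differentiable near $(m,Q)$, if Assumption~\ref{as:smooth} holds.
\item[(ii)] $E[W_lf(\theta)]$, for any real $f(\theta)=\int e^{\ii\tau'\theta}d\mu(\tau)$, where the complex measure $\mu$ satisfies $\int\Lambda(s)\Lambda(t)\,d|\mu|<\infty$. Here $T_\Omega(u)$ is replaced by $\int u^l\,d\mu$ and $G$ by the identity.
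\end{enumerate}
\end{theorem}

Part (ii) requires no smoothness of the latent distribution.

\appendix

\section{Proof of the Main Result}\label{app:main}

We first prove Theorem~\ref{thm:main} and then the four lemmas that it uses. Let $\B$ be the space of maps $u\colon\R^2\to\C^p$ with $\|u\|_\Lambda<\infty$, and write $\|\cdot\|_*$ for the operator norm of linear maps on $\B$. Put $\cN:=\{\delta\in\cU_0\colon L\delta=0\}$ and $\delta_n:=\hat h-h\in\cU_0$.

On a unit disc, functions with two square integrable derivatives are H\"older continuous with exponent $1/2$. Applying this Sobolev embedding to inner products with unit vectors gives
\begin{equation}\label{eq:sob}
[u](s,t)\le Kw(|s|+1)w(|t|+1)\|u\|,\qquad u\in\cF^2(\cH).
\end{equation}
In particular, $\|u\|_\Lambda\le K\|u\|$. Because $1\in\cH_2$, the function $k_2(z,z)$ is bounded away from zero, and so $\|C_O\|+\|L_O\|\le Kb(O)$.

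\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ and $\Gamma$ be the gradients of $G$ at $(m,Q)$. Put $D:=c'\dot T$, with $\dot T$ from Lemma~\ref{lem:rank}. Lemmas~\ref{lem:first} and~\ref{lem:rank} and the delta method give $\|\hat D-D\|_*\to_P0$, $\hat\Gamma\to_P\Gamma$, and
\begin{equation}\label{eq:plug}
G(\hat m,\hat Q)-\rho=\Re D(\hat\varphi-\varphi)+\tr\{\Gamma'(\hat Q-Q)\}+o_P(n^{-1/2}).
\end{equation}
By Lemma~\ref{lem:rank}(iii), $\psi=\Re D(\chi-\varphi)+\tr\{\Gamma'(WW'-Q)\}$. Let $v$ and $v_n$ be as in Lemma~\ref{lem:dual}. Below, $E_1$ and $\mathrm{Var}_1$ refer to a new observation, with $I_1$ held fixed.

\emph{Step 1: bias.} By Lemma~\ref{lem:key}(i), $C\hat h=\varphi+C\delta_n$ and $L\hat h=L\delta_n$. Also $\hat DC\delta_n=\langle L\delta_n,v_n\rangle$. Hence
$$
E_1[\hat\zeta]=\Re\big\{\hat D(\varphi-\hat\varphi)+\langle L\delta_n,v_n-\hat v\rangle\big\}+\tr\{\hat\Gamma'(Q-\hat Q)\}.
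$$
The inner product is $O_P(n^{-1/2})o_P(1)$ by Lemmas~\ref{lem:first} and~\ref{lem:dual}. Adding \eqref{eq:plug}, and using $\|\hat\varphi-\varphi\|_\Lambda+\|\hat Q-Q\|=O_P(n^{-1/2})$, we obtain
\begin{equation}\label{eq:bias}
G(\hat m,\hat Q)+E_1[\hat\zeta]-\rho=o_P(n^{-1/2}).
\end{equation}

\emph{Step 2: variance.} For $u\in\cU$, define
$$
\zeta_u(O):=\Re\big\{D(C_Ou-\varphi)-\langle L_Ou,v\rangle\big\}+\tr\{\Gamma'(WW'-Q)\}.
$$
The function $\bar b(O):=1+b(O)+|W|^2$ is square integrable. Since $\|\hat h\|=O_P(1)$,
\begin{equation}\label{eq:env}
|\hat\zeta|\le O_P(1)\,\bar b,\qquad|\hat\zeta-\zeta_{\hat h}|\le o_P(1)\,\bar b,
\end{equation}
where the random factors depend only on $I_1$. By Lemma~\ref{lem:key}(i) and (iii),
\begin{equation}\label{eq:cond}
E[\zeta_{h+\delta}\mid\theta,W,Z_2]=\psi(\theta,W)\qquad\text{for all }\delta\in\cN.
\end{equation}
So the bounded real-linear functional $\delta\mapsto E[(\zeta_{h+\delta}-\zeta_h)\psi]$ on $\cU_0$ vanishes on $\cN$. Lemma~\ref{lem:first}(ii) and \eqref{eq:env} then give $E_1[\hat\zeta\psi]\to_PE[\zeta_h\psi]=V_0$. As $E[\psi]=0$, the Cauchy-Schwarz inequality yields $\mathrm{Var}_1(\hat\zeta)\ge V_0-o_P(1)$.

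\emph{Step 3: normality.} Given $I_1$, the variables $\hat\zeta(O_i)$, $i\in I_2$, are i.i.d. For large $K$ and $n$, the event that $|\hat\zeta|\le K\bar b$ and $\mathrm{Var}_1(\hat\zeta)\ge V_0/2$ has probability close to one. On this event, the envelope $K\bar b$ gives Lindeberg's condition and the weak law of large numbers for $\hat\zeta$ and $\hat\zeta^2$. Thus $\hat V-\mathrm{Var}_1(\hat\zeta)\to_P0$ and
$$
(n_2\hat V)^{-1/2}\sum_{i\in I_2}\{\hat\zeta(O_i)-E_1[\hat\zeta]\}\to_DN(0,1).
$$
Together with \eqref{eq:bias}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Since $|\theta|\le E[|Z_0|\mid\theta,W,Z_1,Z_2]$, Assumption~\ref{as:mom} justifies all the expectations and differentiations below.

(i) For almost every $\theta$, the map $f\mapsto E[f(Z_1)\mid\theta]$ is a bounded functional on $\cH_1$. Hence the identity for $h$ in Assumption~\ref{as:inv} holds for all $\tau$ simultaneously and can be differentiated. This gives $E[\partial_jh_\tau(Z_1)\mid\theta]=\ii\theta_je^{\ii\tau'\theta}$. By Assumption~\ref{as:struct}, $E[Z_{0j}h_\tau(Z_1)\mid\theta,W,Z_2]=\theta_je^{\ii\tau'\theta}$. The claims follow.

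(ii) Fix $\delta\in\cU_0$, an index $l$, and $\tau,\tau^\circ\in\R^2$. For $\lambda\in[0,1]$, put $\tau_\lambda:=\tau^\circ+(1-\lambda)\tau$ and
$$
a(\lambda):=E\big[W_l\,e^{\ii\tau_\lambda'\theta}\,\delta_{\lambda\tau}(Z_1)\big].
$$
Then $a(0)=0$. Writing $(\tau^{(1)},\tau^{(2)})=(s,t)$, we have
\begin{align*}
a'(\lambda)&=\sum_{j=1}^2\tau^{(j)}E\big[W_l\,e^{\ii\tau_\lambda'\theta}\,\{(\partial_j\delta)_{\lambda\tau}(Z_1)-\ii\theta_j\delta_{\lambda\tau}(Z_1)\}\big]\\
&=\sum_{j=1}^2\tau^{(j)}E\big[W_l\,g_{\tau_\lambda}(Z_2)\,\{(\partial_j\delta)_{\lambda\tau}(Z_1)-\ii Z_{0j}\delta_{\lambda\tau}(Z_1)\}\big].
\end{align*}
The second line uses $E[g_{\tau_\lambda}(Z_2)\mid\theta,W,Z_1]=e^{\ii\tau_\lambda'\theta}$ and then the mean restriction on $Z_0$. Integrating over $\lambda$ and using the reproducing property gives
\begin{equation}\label{eq:identity}
E\big[W_l\,e^{\ii\tau^{\circ\prime}\theta}\,\delta_\tau(Z_1)\big]=\sum_{j=1}^2\tau^{(j)}\int_0^1\big\langle(L\delta)^{jl}_{\lambda\tau},\ \overline{g}_{\tau^\circ+(1-\lambda)\tau}\big\rangle_{\cH_2}\,d\lambda.
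\end{equation}
For $\tau^\circ=0$, the left side is the $l$-th component of $(C\delta)_\tau$. The bracket $[\cdot]$ of a product is at most a constant times the product of the brackets. Hence, by \eqref{eq:sob},
$$
[C\delta](\tau)\le K(1+|\tau|)\sup_{0\le\lambda\le1}[L\delta](\lambda\tau)\,[g]((1-\lambda)\tau)\le K\Lambda(s)\Lambda(t)\,\|L\delta\|\,\|g\|.
$$

(iii) If $L\delta=0$, then \eqref{eq:identity} with $l=1$ shows that $E[e^{\ii\tau^{\circ\prime}\theta}\delta_\tau(Z_1)]=0$ for all $\tau^\circ$. By uniqueness of Fourier transforms, $E[\delta_\tau(Z_1)\mid\theta]=0$.
\end{proof}

\begin{lemma}\label{lem:first}
Suppose that Assumptions~\ref{as:iid}--\ref{as:mom} hold, and let $\Delta:=\sqrt n\,(\|\hat L-L\|+\|\hat C-C\|)$.
\begin{enumerate}
\item[(i)] $E[\Delta^2]\le K$ and $\|\hat h\|+\sqrt n\,\|L\hat h\|+\sqrt n\,\|\hat\varphi-\varphi\|_\Lambda\le K(1+\Delta^2)$.
\item[(ii)] $\ell(\delta_n)\to_P0$ for every bounded real-linear functional $\ell$ on $\cU_0$ that vanishes on $\cN$.
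\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operators $C_O$ and $L_O$ act on $u_\tau$ and $\partial_ju_\tau$ through the maps
$$
f\mapsto Wf(Z_1),\qquad f\mapsto f(Z_1)W_lk_2(\cdot,Z_2),\qquad f\mapsto Z_{0j}f(Z_1)W_lk_2(\cdot,Z_2).
$$
These maps do not depend on $\tau$, and their Hilbert-Schmidt norms on $\cH_1$ are at most $Kb(O)$. Their sample means therefore have mean squared error at most $K/n$ in that norm, so $E[\Delta^2]\le K$.

Compare $\hat h$ with $h$ in \eqref{eq:ridge}. Since $Lh=0$,
$$n\|\hat L\hat h\|^2+\|\hat h\|^2\le(1+\Delta^2)\|h\|^2.$$
By the Cauchy-Schwarz inequality, $\sqrt n\|L\hat h\|\le\sqrt n\|\hat L\hat h\|+\Delta\|\hat h\|\le(1+\Delta^2)\|h\|$. Finally, $\hat\varphi-\varphi=(\hat C-C)\hat h+C\delta_n$. Bound the first term by \eqref{eq:sob} and the second by Lemma~\ref{lem:key}(ii).

(ii) Write $\ell=\Re\langle\cdot,y\rangle$ with $y\in\cU_0$ orthogonal to $\cN$. If $L_0$ is the restriction of $L$ to $\cU_0$, then $y$ lies in the closure of the range of $L_0^*$. For any $x\in\cV$,
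$$|\ell(\delta_n)|\le\|L\delta_n\|\,\|x\|+\|\delta_n\|\,\|y-L_0^*x\|.$$
The first term is $o_P(1)$. In the second, $\|\delta_n\|=O_P(1)$ and $\|y-L_0^*x\|$ can be made arbitrarily small.
\end{proof}

\begin{lemma}\label{lem:rank}
Suppose that Assumptions~\ref{as:iid}--\ref{as:mom} hold and $\|u_n-\varphi\|_\Lambda=O_P(n^{-1/2})$. Then $T_{\Omega_n}(u_n)\to_Pm$. If Assumption~\ref{as:smooth} also holds, there is a bounded linear map $\dot T\colon\B\to\C^{1+2p}$ such that:
\begin{enumerate}
\item[(i)] $T_{\Omega_n}(u_n)-m=\dot T(u_n-\varphi)+o_P(n^{-1/2})$;
\item[(ii)] $\|\dot T_{\Omega_n}(u_n)-\dot T\|_*\to_P0$;
\item[(iii)] $\dot T(\chi-\varphi)$ is the influence function of the sample analog of $m$ computed from $\{(\theta_i,W_i)\}_{i=1}^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Inversion.} Let
$$
\sgn_\Omega(x):=\frac1{\pi\ii}\,\pv\int_{-\Omega}^\Omega e^{\ii sx}\frac{ds}s=\frac2\pi\int_0^\Omega\frac{\sin(sx)}s\,ds.
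$$
This function is bounded by $2$ and converges pointwise to $\sgn(x)$. By Fubini's theorem, $T_\Omega(\varphi)$ is the expectation of the vector with components
\begin{equation}\label{eq:kernels}
\tfrac14\sgn_\Omega(\xi_1-\xi_2)\sgn_\Omega(\eta_1-\eta_3),\qquad\tfrac12W_1\sgn_\Omega(\xi_1-\xi_2),\qquad\tfrac12W_1\sgn_\Omega(\eta_1-\eta_2),
\end{equation}
where the subscripts index independent observations. By dominated convergence, $T_\Omega(\varphi)\to m$.

\emph{A bound for the principal values.} Let $\nu(x):=|x|^{-3/4}$. For a function $\Pi$ on $\R^2$ and $s,t>0$, pair the four points $(\pm s,\pm t)$ along the shorter coordinate. This gives
$$
\Big|\sum_{a,a'=\pm1}aa'\,\Pi(as,a't)\Big|\le K\min(1,s,t)^{1/2}\sum_{a,a'=\pm1}[\Pi](as,a't),
$$
and $\min(1,s,t)^{1/2}\le(st)^{1/4}$. So, for any set $A$ that is invariant under sign changes,
\begin{multline}\label{eq:tri}
\Big|\pv\iint_Au_1(s,t)u_2(-s,0)u_3(0,-t)\frac{ds\,dt}{st}\Big|\\
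\le K\iint_A[u_1](s,t)\,[u_2](-s,0)\,[u_3](0,-t)\,\nu(s)\nu(t)\,ds\,dt.
\end{multline}
The one-dimensional principal values satisfy the analogous bound.

We expand the trilinear component of $T_\Omega(\varphi+u)$ into terms in which $k\in\{0,1,2,3\}$ of the three arguments equal $u$ and the others equal $\varphi$. The bounds below remain true if the $k$ arguments are different functions of $\B$-norm at most one. Note that $[\varphi]$ is bounded and even, $[\varphi](0)\ge1$, and $\Lambda\ge1$ increases in $|x|$. Write $\Omega=\Omega_n$, which tends to infinity.

\emph{Consistency.} For $k\ge1$, \eqref{eq:tri} bounds a term by $K\|u\|_\Lambda^k\Lambda(\Omega)^{k+1}\Omega^{1/2}$. For $u=u_n-\varphi$, this is $O_P(\Omega^{-1/2})$ by \eqref{eq:cut}. The bilinear components obey the same bound. This proves the first claim.

From now on, impose Assumption~\ref{as:smooth}. Setting $t=0$ or $s=0$ in it shows that
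\begin{equation}\label{eq:marg}
[\varphi](x,0)+[\varphi](0,x)\le\frac K{(1+|x|)\Lambda(x)}.
\end{equation}

\emph{Terms with $k=1$.} If $\|u\|_\Lambda\le1$, the integrand in \eqref{eq:tri} is at most $K\nu(s)\nu(t)/\{(1+|s|)(1+|t|)\}$. This follows from \eqref{eq:marg} when $u$ is the first argument, and from Assumption~\ref{as:smooth} otherwise. The bound is integrable over $\R^2$. Hence this component of $\dot T_\Omega(\varphi)$ converges in $\|\cdot\|_*$ as $\Omega\to\infty$, and we take the limit as the corresponding component of $\dot T$.

\emph{Terms with $k=2$ and $k=3$.} Let $\|u\|_\Lambda\le1$. If $k=2$ and $u$ is one of the two arguments in the first position, \eqref{eq:marg} gives the bound $K\Lambda(\Omega)^2\Omega^{1/4}$. If $u$ occupies the last two positions, boundedness of $[\varphi]$ gives $K\Lambda(\Omega)^2\Omega^{1/2}$. Both are at most $K\sqrt n\,\Omega^{-1/2}$ for large $n$. The term with $k=3$ is at most $K\Lambda(\Omega)^4\Omega^{1/2}=Kn\Omega^{-3/2}$. These terms therefore contribute $o_P(n^{-1/2})$ to $T_\Omega(u_n)$, and $o_P(1)$ in $\|\cdot\|_*$ to its derivative.

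\emph{Truncation.} For $k=0$, Assumption~\ref{as:smooth} and \eqref{eq:marg} bound the integrand in \eqref{eq:tri} by
$$\frac{K\nu(s)\nu(t)}{(1+|s|)^2\Lambda(s)^2(1+|t|)}.$$
Its integral over $|s|>\Omega$ is at most $K\Lambda(\Omega)^{-2}\Omega^{-7/4}=Kn^{-1/2}\Omega^{-3/4}$. The region $|t|>\Omega$ is symmetric.

\emph{Bilinear components.} By \eqref{eq:marg}, the terms with $k=1$ have the integrable bound $K\nu(s)/(1+|s|)$. The term with $k=2$ is at most $K\Lambda(\Omega)^2\Omega^{1/4}$, and the truncation error is at most $K\Lambda(\Omega)^{-2}\Omega^{-7/4}$. This completes the definition of $\dot T$ and the proofs of (i) and (ii).

For (iii), note that $\chi\in\B$. The value of $\dot T_\Omega(\varphi)$ at $\chi-\varphi$ is the sum, over the observations in \eqref{eq:kernels}, of the centered conditional expectations of that vector given one observation. By dominated convergence, it tends to the same expression with $\sgn$ in place of $\sgn_\Omega$. This is the projection of \cite{Hoeffding} for the sample analog of $m$.
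\end{proof}

\begin{lemma}\label{lem:dual}
Suppose that Assumptions~\ref{as:iid}--\ref{as:mom} hold and that $\|\hat D-D\|_*\to_P0$ for a bounded linear functional $D$ on $\B$. There are unique $v$ and $v_n$ in the closure of $L\cU_0$ with
$$DC\delta=\langle L\delta,v\rangle,\qquad\hat DC\delta=\langle L\delta,v_n\rangle\qquad\text{for all }\delta\in\cU_0.$$
Moreover, $\|v_n-v\|\to_P0$ and $\|\hat v-v\|\to_P0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:key}(ii), $L\delta\mapsto DC\delta$ is a well-defined functional on $L\cU_0$ with norm at most $K\|D\|_*$. The Riesz representation theorem gives $v$, and likewise $v_n$, with $\|v_n-v\|\le K\|\hat D-D\|_*$.

Let $\mathcal R(\cdot)$ be the supremum in \eqref{eq:dual}. We have
$$\hat D\hat C\delta-\langle\hat L\delta,v_n\rangle=\hat D(\hat C-C)\delta-\langle(\hat L-L)\delta,v_n\rangle,$$
so $\mathcal R(v_n)=O_P(1/n)$ by Lemma~\ref{lem:first}(i). Comparing $\hat v$ with $v_n$ in \eqref{eq:dual} gives $\|\hat v\|^2\le\|v\|^2+o_P(1)$ and $\mathcal R(\hat v)=o_P(1)$. The latter implies $\langle L\delta,\hat v\rangle\to_P\langle L\delta,v\rangle$ for each $\delta\in\cU_0$. Since $v$ is a limit of elements $L\delta$, it follows that $\langle v,\hat v\rangle\to_P\|v\|^2$. Expanding the square gives $\|\hat v-v\|^2=o_P(1)$.
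\end{proof}

\section{Additional Proofs}\label{app:add}

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
The first claim follows from Lemma~\ref{lem:first}(i). The second follows from the first claim of Lemma~\ref{lem:rank} and the continuity of $G$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:cross}]
By Lemma~\ref{lem:key}(iii) and the added condition, $\zeta_{h+\delta}=\zeta_h$ a.s.\ for $\delta\in\cN$. The real-linear map $\delta\mapsto\zeta_{h+\delta}-\zeta_h$ from $\cU_0$ to $L^2$ is Hilbert-Schmidt, because $|\zeta_{h+\delta}-\zeta_h|\le Kb(O)\|\delta\|$. It is thus a norm limit of finite-rank maps that vanish on $\cN$. Lemma~\ref{lem:first} and \eqref{eq:env} give $E_1[(\hat\zeta-\zeta_h)^2]\to_P0$. Now use \eqref{eq:bias}, $E[\zeta_h]=0$, and Chebyshev's inequality on each half of the sample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $S:=S_\theta+S_0+S_1+S_2$. These scores form a linear space. Since $\rho$ is the expectation of a bounded function of three independent copies of $\theta$,
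\begin{equation}\label{eq:deriv}
\rho(P_\epsilon)=\rho(P)+\epsilon E[\psi S]+O(\epsilon^2).
\end{equation}
With $\Phi$ the standard normal distribution function,
\begin{equation}\label{eq:psi}
\psi(x,y)=12\big\{\Phi(x)\Phi(y)+E[\Phi(\eta)1\{\xi\ge x\}]+E[\Phi(\xi)1\{\eta\ge y\}]\big\}+\text{constant}.
\end{equation}
This function is not constant, so $V_0>0$.

\medskip
\emph{Part (i), Step 1: the assumptions.} Assumptions~\ref{as:iid}, \ref{as:struct}, and~\ref{as:mom} clearly hold. Assumption~\ref{as:inv} holds by Example~\ref{ex:scale}, because $\kappa>\sigma^2$. Further,
$$
\Lambda(x)\le Ke^{\kappa x^2/2+K|x|},\qquad[\varphi](s,t)\le Ke^{-(s^2+2rst+t^2)/2+K|\tau|}.
$$
The quadratic form $(1-\kappa)s^2+2rst+2t^2$ is positive definite because $\kappa<1-r^2/2$. This gives Assumption~\ref{as:smooth}, so Theorem~\ref{thm:main} applies under $P$.

\emph{Step 2: $E[\zeta_hS]=E[\psi S]$ for every $h$ that satisfies Assumption~\ref{as:inv}.} For $S_\theta$ and $S_2$, this is \eqref{eq:cond}. For $S_0$, both sides are zero, because $\zeta_h$ is affine in $Z_0$ given $(Z_1,Z_2)$. For $S_1$, it suffices to show that $E[\zeta_h\mid\theta,Z_1]$ depends only on $\theta$.

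For $a\in\cF^3(\C)$, define the bounded linear functional
$$
\ell_\theta(a):=Da-\big\langle\big((\partial_ja-\ii\theta_ja)\,E[k_2(\cdot,Z_2)\mid\theta]\big)_{j=1,2},\ v\big\rangle.
$$
For $u\in\cU$, Assumption~\ref{as:struct} gives
$$E[DC_Ou-\langle L_Ou,v\rangle\mid\theta,Z_1]=\ell_\theta(u_\cdot(Z_1)).$$
If $a(0)=0$, then for each fixed $\tau^\circ$ the map $u_\tau:=a(\tau)h_{\tau^\circ}$ belongs to $\cU_0$. By the definition of $v$,
$$0=E[h_{\tau^\circ}(Z_1)\ell_\theta(a)]=E[e^{\ii\tau^{\circ\prime}\theta}\ell_\theta(a)].$$
Hence $\ell_\theta(a)=0$ a.s. By separability, almost surely $\ell_\theta$ vanishes on all $a$ with $a(0)=0$. So $\ell_\theta(a)$ depends on $a$ only through $a(0)$. Since $h_0=1$, the value $\ell_\theta(h_\cdot(Z_1))$ does not depend on $Z_1$.

\emph{Step 3: coverage.} By Step 2 and Lemma~\ref{lem:key}(iii), the functional $\delta\mapsto E[(\zeta_{h+\delta}-\zeta_h)S]$ vanishes on $\cN$. Lemma~\ref{lem:first}(ii) and \eqref{eq:env} give $E_1[\hat\zeta S]\to_PE[\psi S]$.

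Take $\epsilon=n^{-1/2}$. Then $P_\epsilon^n$ is contiguous to $P^n$, so all the stochastic order statements about $I_1$ remain true. Under $P_\epsilon$, the conditional mean of $\hat\zeta$ is $E_1[\hat\zeta]+\epsilon E_1[\hat\zeta S]+O_P(\epsilon^2)$. By \eqref{eq:bias} and \eqref{eq:deriv}, this equals $\rho(P_\epsilon)-G(\hat m,\hat Q)+o_P(n^{-1/2})$. Since $dP_\epsilon/dP\to1$ uniformly, Step 3 of the proof of Theorem~\ref{thm:main} applies under $P_\epsilon$. The coverage therefore tends to $1-\alpha$.

\medskip
\emph{Part (ii).} We claim that there is no $K$ such that
\begin{equation}\label{eq:bounded}
|E[\psi S]|\le K\,\|E[S\mid O]\|_{L^2}\qquad\text{for all scores }S.
\end{equation}
Suppose that there is. The Riesz representation theorem gives a mean-zero $\zeta(O)\in L^2$ with $E[\zeta S]=E[\psi S]$ for all $S$.

\emph{Step 1: $\zeta$ is affine in $Z_0$.} Take $S_0=a_1(\theta,Z_1,Z_2)a_2(\varepsilon_0)$, where $a_1$ and $a_2$ are bounded, $E[a_2]=0$, and $E[\varepsilon_0a_2]=0$. Then $E[\zeta S_0]=0$. Such functions $a_2$ are dense in the orthogonal complement of the affine functions in $L^2(N(0,I_2))$. So $\zeta$ is almost surely affine in $\varepsilon_0$ given $(\theta,Z_1,Z_2)$. The distribution of $(\theta,Z_0,Z_1,Z_2)$ is equivalent to Lebesgue measure, and hence
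$$\zeta=H_0(Z_1,Z_2)+Z_0'H_1(Z_1,Z_2)\quad\text{a.s.}$$
Because $\mathrm{Var}(\zeta\mid\theta,Z_1,Z_2)=\sigma^2|H_1|^2$, we have $H_1\in L^2$ and $H_0\in L^1$.

\emph{Step 2: an upper bound on the growth of $\psi$.} Every bounded mean-zero function of $(\theta,Z_2)$ has the form $S_\theta+S_2$. So $E[\zeta\mid\theta,Z_2]=\psi(\theta)$. Let $n_\sigma$ be the $N(0,\sigma^2I_2)$ density. By Fubini's theorem, there is a $z_2$ such that, for almost every $\theta$,
\begin{equation}\label{eq:rep}
\psi(\theta)=\int\{H_0(z,z_2)+\theta'H_1(z,z_2)\}\,n_\sigma(z-\theta)\,dz
\end{equation}
and $\int(|H_0|+|H_1|)(z,z_2)\,n_\sigma(z-\theta)\,dz<\infty$. The set on which a Laplace transform is finite is convex, so the last integral is finite for all $\theta$. The right side of \eqref{eq:rep} is therefore entire, and by continuity \eqref{eq:rep} holds everywhere on $\R^2$. For real $x$ and $y$,
$$|n_\sigma(z-(x+\ii y,1)')|=e^{y^2/(2\sigma^2)}\,n_\sigma(z-(x,1)').$$
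Cauchy's estimate on the unit circle around $\ii y$ now gives, for $y>0$,
\begin{equation}\label{eq:upper}
|\partial_1\psi(\ii y,1)|\le K(1+y)\,e^{(y+1)^2/(2\sigma^2)}.
\end{equation}

\emph{Step 3: a lower bound.} Let $\gamma:=r/\sqrt{2-r^2}$, so that $E[\Phi(\eta)\mid\xi=x]=\Phi(\gamma x)$. By \eqref{eq:psi},
$$\partial_1\psi(x,1)=12\,\Phi'(x)\{\Phi(1)-\Phi(\gamma x)\},$$
and this identity extends to complex $x$. Moreover,
$$
\Phi'(\ii y)=\frac{e^{y^2/2}}{\sqrt{2\pi}},\qquad\Phi(\ii\gamma y)=\frac12+\frac\ii{\sqrt{2\pi}}\int_0^{\gamma y}e^{x^2/2}dx.
$$
Whether or not $\gamma=0$, it follows that $y^{-2}\log|\partial_1\psi(\ii y,1)|\to(1+\gamma^2)/2$ as $y\to\infty$. Comparison with \eqref{eq:upper} gives $\sigma^2\le1/(1+\gamma^2)=1-r^2/2$. This contradicts the hypothesis of (ii), so \eqref{eq:bounded} fails.

\emph{Step 4: conclusion.} Given $K$ and $d>0$, we can thus choose $S$ with $\|E[S\mid O]\|_{L^2}\le d$ and $|E[\psi S]|>K$. The likelihood ratio of one observation $O$ is $1+\epsilon E[S\mid O]+O(\epsilon^2)$, uniformly. For $\epsilon=n^{-1/2}$, the $\chi^2$ divergence between the two distributions of the observed sample is at most $e^{d^2}-1+o(1)$. Their total variation distance is thus at most $(e^{d^2}-1)^{1/2}+o(1)$.

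Under $P$, a locally valid interval therefore contains both $\rho(P)$ and $\rho(P_\epsilon)$ with probability at least $1-2\alpha-(e^{d^2}-1)^{1/2}-o(1)$. By \eqref{eq:deriv}, these two points are more than $K/\sqrt n$ apart for large $n$. Letting $d\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
The proof of Theorem~\ref{thm:main} uses $G$ only through its continuous differentiability, which proves (i). It uses $T_\Omega$ and Assumption~\ref{as:smooth} only through Lemma~\ref{lem:rank}. In case (ii), the map $u\mapsto\int u^l\,d\mu$ is itself a bounded linear functional on $\B$. It sends $\varphi$ to $E[W_lf(\theta)]$ and $\chi$ to $W_lf(\theta)$. The three conclusions of that lemma then hold with no remainder.
\end{proof}

\end{document}
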